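\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\D}{\mathscr{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title[Sharp stability on the Heisenberg group]{A Short Proof of the Sharp Stability of Global Compactness on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Chen, Fan and Liao. Let $u$ be close, in the Folland--Stein--Sobolev space $\D^1$ of $\Hn$, to a sum of $m$ weakly interacting Jerison--Lee bubbles, and let $\Gamma=\|\Delta_{\Hn}u+|u|^{2/n}u\|_{\D^{-1}}$. Then the distance from $u$ to the sums of $m$ bubbles is at most a constant times $\Gamma$ if $n=1$, $\Gamma|\log\Gamma|^{1/2}$ if $n=2$, and $\Gamma^{\frac{n+2}{2n}}$ if $n\geq3$. All three rates come from one one-dimensional integral, obtained by applying the Sobolev inequality to the minimum of two bubbles. The proof uses no Green function, no asymptotic evaluation of interaction integrals, and no induction on the bubbles.
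\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Notations}: The integers $n,m\geq1$ are fixed. Constants in $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$, and those called $C$, depend only on $n$ and $m$. We write $o(1)$ for a quantity that tends to zero uniformly as the parameter $\delta$ of Theorem \ref{main} tends to zero. Integrals are over $\Hn$ with respect to Lebesgue measure unless otherwise indicated. We put
\[
p=1+\frac2n,\qquad \kappa=\frac{p+1}{2}=1+\frac1n,\qquad\text{so that}\quad 1<\kappa\leq\min\{2,p\}.
\]

\subsection{Motivation}
By a theorem of Struwe \cite{Struwe}, a nonnegative function of bounded energy that nearly solves $-\Delta u=u^{\frac{d+2}{d-2}}$ on $\mathbb{R}^d$ is near a sum of weakly interacting Aubin--Talenti bubbles. The stability problem asks for the best bound on this distance in terms of the $\dot H^{-1}$ norm $\Gamma$ of the error in the equation. The bound is linear for one bubble (Ciraolo, Figalli and Maggi \cite{CFM}), and for several bubbles when $3\leq d\leq5$ (Figalli and Glaudo \cite{FG}). Deng, Sun and Wei \cite{DSW} found the remaining rates, $\Gamma|\log\Gamma|^{1/2}$ for $d=6$ and $\Gamma^{\frac{d+2}{2(d-2)}}$ for $d\geq7$, using weighted pointwise estimates.

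Chen, Fan and Liao \cite{CFL} proved the corresponding theorem on the Heisenberg group, and showed that an energy estimate can replace the pointwise theory. Related arguments have since been used for a nonlocal equation on $\Hn$ \cite{CW} and for fractional ground states \cite{CFL2}. Much of the work in \cite{CFL} lies in computing two-bubble integrals region by region, once for separated scales and once for separated centres. For $n=2$ these include double integrals against the Green function. The purpose of this note is to prove the same theorem without those computations.

\subsection{The result}
The group $\Hn$ consists of the points $\xi=(z,t)$, with $z=x+iy\in\mathbb{C}^n$ and $t\in\mathbb{R}$. Its product, dilations and gauge are
\[
\xi'\circ\xi=\bigl(z+z',\,t+t'+2\operatorname{Im}(z'\cdot\bar z)\bigr),\qquad
\delta_\lambda\xi=(\lambda z,\lambda^2t),\qquad |\xi|=(|z|^4+t^2)^{1/4}.
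\]
The function $d(\xi,\xi')=|\xi'^{-1}\circ\xi|$ is a metric \cite{Cygan}, and its balls of radius $r$ have volume $Cr^{2n+2}$. Let
\[
X_j=\partial_{x_j}+2y_j\partial_t,\quad X_{n+j}=\partial_{y_j}-2x_j\partial_t,\quad X=(X_1,\dots,X_{2n}),\quad \Delta_{\Hn}=\sum_{j=1}^{2n}X_j^2 .
\]
The real Hilbert space $\D^1$ is the completion of $C_c^\infty(\Hn)$ for the inner product $(v,w)=\int Xv\cdot Xw$. We denote its norm by $\|\cdot\|$ and its dual by $\D^{-1}$. The Folland--Stein--Sobolev inequality \cite{FS,JL} and its dual form are
\begin{equation}\label{sob}
\|v\|_{L^{p+1}}\lesssim\|v\|,\qquad \|f\|_{\D^{-1}}\lesssim\|f\|_{L^{(p+1)/p}} .
\end{equation}
The operators $\g_{\lambda,\xi}v(\eta)=\lambda^nv(\delta_\lambda(\xi^{-1}\circ\eta))$, where $\lambda>0$ and $\xi\in\Hn$, form a group of isometries of $\D^1$ and of $L^{p+1}$. The \emph{Jerison--Lee bubbles} \cite{JL} are the functions $\g_{\lambda,\xi}U$, where
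\[
U(z,t)=c_0\bigl[(1+|z|^2)^2+t^2\bigr]^{-n/2}
\]
and $c_0>0$ is chosen so that $-\Delta_{\Hn}U=U^p$. Every bubble solves this equation.

\begin{definition}
For bubbles $\{\g_{\lambda_i,\xi_i}U\}_{i=1}^m$ let
\[
\eps_{ij}=\min\Bigl\{\frac{\lambda_i}{\lambda_j},\ \frac{\lambda_j}{\lambda_i},\ \frac1{\lambda_i\lambda_j\,d(\xi_i,\xi_j)^2}\Bigr\},\qquad \eps=\max_{i\neq j}\eps_{ij},
\]
with $\eps=0$ if $m=1$. The family is called $\delta$-weakly interacting if $\eps\leq\delta$.
\end{definition}

Set $\Gamma(u)=\|\Delta_{\Hn}u+|u|^{p-1}u\|_{\D^{-1}}$, and define $\Phi(0)=0$ and
\[
\Phi(s)=\begin{cases}
s,& n=1,\\
s|\log s|^{1/2},& n=2,\\
s^{\frac{n+2}{2n}},& n\geq3.
\end{cases}
\]

\begin{theorem}[{Chen, Fan and Liao \cite[Theorem 1.2]{CFL}}]\label{main}
There is $\widetilde\delta=\widetilde\delta(n,m)>0$ with the following property. Let $0<\delta<\widetilde\delta$, let $\widetilde U_1,\dots,\widetilde U_m$ be $\delta$-weakly interacting bubbles, and let $u\in\D^1$ satisfy $\|u-\sum_i\widetilde U_i\|<\delta$. Then there are bubbles $U_1,\dots,U_m$ such that
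\[
\Bigl\|u-\sum_{i=1}^mU_i\Bigr\|\lesssim\Phi(\Gamma(u)).
\]
Moreover, $\eps^n\lesssim\Gamma(u)$, where $\eps$ may be computed from either family of bubbles.
\end{theorem}

No sign condition is imposed on $u$. Examples showing that $\Phi$ cannot be improved are the subject of a separate result, \cite[Theorem 1.3]{CFL}, which we neither use nor reprove. Beyond the facts recalled above, we quote only the nondegeneracy of a single bubble and two basic properties of $\D^1$: the chain rule for truncations, and the compact embedding into $L^2_{\rm loc}$.

\begin{remark}
The frame of the proof is not new. Choosing a closest sum of bubbles and testing with dilation derivatives follows \cite{BC,FG,DSW}, and the reduction to the two energy estimates \eqref{two} follows \cite{CFL}. What changes is the proof of these estimates.
\begin{enumerate}
\item We measure the interaction by the inner products $(U_i,U_j)$. A truncation inequality and Hardy's inequality then give all the integral bounds, for every $n$ and every configuration at once (Section 2.2). This replaces \cite[Lemmas 5.1, 5.3 and 5.4]{CFL}. Deriving weak-type bounds from truncations is a classical device for equations with measure data; see \cite{BBGGPV}.
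\item The pointwise inequality \eqref{Z} replaces the asymptotic expansion in \cite[Lemma 5.2]{CFL}, and one weighted sum replaces the induction in \cite[Proposition 3.1]{CFL}. Weights that increase with the concentration are familiar from Bahri's pseudo-gradient constructions \cite{Bahri}.
\item The operator identity \eqref{identity} replaces the blow-up argument in \cite[Lemma 3.3]{CFL}. The idea behind it, that the compact operators attached to distant potential wells decouple, is well known in spectral theory; see for example \cite{KS}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

In this section $\g_i=\g_{\lambda_i,\xi_i}$ and $U_i=\g_iU$, $1\leq i\leq m$, are arbitrary.

\subsection{Basic properties of the Jerison--Lee bubble}
Since $U\approx(1+|\xi|)^{-2n}$, we have
\begin{equation}\label{size}
U_i\approx(\lambda_ir_i^2)^{-n},\qquad\text{where } r_i=\lambda_i^{-1}+d(\cdot,\xi_i).
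\end{equation}
The map $(\lambda,\xi)\mapsto\g_{\lambda,\xi}U\in\D^1$ is smooth. Let $\mathscr{T}$ be the span of its $2n+2$ partial derivatives at $(1,0)$, and let $Z\in\mathscr T$ be the derivative in $\lambda$. Differentiation gives
\[
Z=-nU+2nU\,\frac{1+|z|^2}{(1+|z|^2)^2+t^2}.
\]
The fraction lies between $0$ and $(U/c_0)^{1/n}\leq1$. Hence $Z_k=\g_kZ$ satisfies
\begin{equation}\label{Z}
|Z_k|\leq nU_k,\qquad Z_k\leq-nU_k+C\lambda_k^{-1}U_k^{\kappa}.
\end{equation}

Define a bounded self-adjoint operator $K$ on $\D^1$ by $(Kv,\phi)=p\int U^{p-1}v\phi$. The nondegeneracy theorem of Malchiodi and Uguzzoni reads as follows.

\begin{lemma}[{\cite[Lemma 5]{MU}}]\label{nondeg}
The solutions $v\in\D^1$ of $-\Delta_{\Hn}v=pU^{p-1}v$ are exactly the elements of $\mathscr T$. That is, $\ker(I-K)=\mathscr T$.
\end{lemma}

We also use three standard facts, whose short proofs are recalled in the Appendix.

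\begin{lemma}\label{standard}
\textup{(i)} \textup{(Hardy's inequality)} $\int|\xi|^{-2}\phi^2\lesssim\|\phi\|^2$ for all $\phi\in\D^1$.

\textup{(ii)} The operator $K$ is compact.

\textup{(iii)} For fixed $v,w\in\D^1$, we have $(\g_iv,\g_jw)\to0$ as $\eps_{ij}\to0$.
\end{lemma}

\subsection{Interaction between bubbles}
Set
\[
q_{ij}=(U_i,U_j)=\int U_i^pU_j=\int U_j^pU_i,\qquad q=\max_{i\neq j}q_{ij}.
\]
At each point of $\Hn$, let $M$ be the largest and $N$ the second largest of the $m$ numbers $U_1,\dots,U_m$, counted with multiplicity. If $m=1$, we put $N=0$ and $q=0$, and this subsection is not needed.

\begin{lemma}\label{geom}
For $i\neq j$ and $\phi\in\D^1$,
\[
\eps_{ij}^n\lesssim q_{ij},\qquad \int(U_iU_j)^{1/n}\phi^2\lesssim\eps_{ij}\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $D=\max\{\lambda_i^{-1},\lambda_j^{-1},d(\xi_i,\xi_j)\}$, so that $\eps_{ij}=(\lambda_i\lambda_jD^2)^{-1}$. On the ball of radius $\lambda_i^{-1}$ about $\xi_i$ we have $r_j\leq3D$. Integrating $U_i^pU_j$ over this ball and using \eqref{size} gives
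\[
q_{ij}\gtrsim\lambda_i^{-2n-2}\,\lambda_i^{n+2}\,(\lambda_jD^2)^{-n}=\eps_{ij}^n .
\]
Next, $D\leq r_i+r_j$ everywhere, so
\[
(U_iU_j)^{1/n}\approx\eps_{ij}\Bigl(\frac{D}{r_ir_j}\Bigr)^2\leq\eps_{ij}\Bigl(\frac1{r_i}+\frac1{r_j}\Bigr)^2 .
\]
The second claim follows from Hardy's inequality, translated to $\xi_i$ and to $\xi_j$.
\end{proof}

The next lemma is the source of the three rates. It will be used only for $\beta=\kappa$ and $\beta=2-\frac1n$.

\begin{lemma}\label{trunc}
Fix $\beta>0$. If $q\leq\frac12$, then, with constants that also depend on $\beta$,
\[
\int M^{p+1-\beta}N^\beta\lesssim\int_0^1\min\Bigl\{1,\frac qs\Bigr\}^{\kappa}s^{\beta-1}\,ds\lesssim
\begin{cases}
q^\beta,&\beta<\kappa,\\
q^\kappa|\log q|,&\beta=\kappa,\\
q^\kappa,&\beta>\kappa.
\end{cases}
\]
\end{lemma}

\begin{proof}
Fix $i\neq j$ and $s>0$. Put $a=sU_i$, $b=U_j$ and $w=\min\{a,b\}\in\D^1$. The functions $a-w$ and $b-w$ are the positive and negative parts of $a-b$, so they are orthogonal in $\D^1$. Since $-\Delta_{\Hn}a\geq0$ and $w\leq b$, we have $(a,w)\leq(a,b)$. Likewise $(b,w)\leq(a,b)$. Therefore
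\[
\|w\|^2=(a,w)+(b,w)-(a,b)\leq(a,b)\leq sq .
\]
Let $\mu$ be the measure with density $U_i^{p+1}$; its total mass is $\|U\|^2$. On the set $\{U_j>sU_i\}$ we have $w=sU_i$. So \eqref{sob} and $p+1=2\kappa$ give
\[
\mu\{U_j>sU_i\}\leq s^{-2\kappa}\int w^{p+1}\lesssim s^{-2\kappa}(sq)^\kappa=(q/s)^\kappa .
\]
By the layer cake formula,
\[
\int_{\{U_j\leq U_i\}}U_i^{p+1-\beta}U_j^\beta\leq\beta\int_0^1\mu\{U_j>sU_i\}\,s^{\beta-1}\,ds
\lesssim\int_0^1\min\Bigl\{1,\frac qs\Bigr\}^{\kappa}s^{\beta-1}\,ds .
\]
Summing over $i\neq j$ proves the first inequality. The last integral equals $q^\beta/\beta+q^\kappa\int_q^1s^{\beta-\kappa-1}ds$, which proves the second.
\end{proof}

\begin{lemma}\label{dual}
If $q\leq\frac12$ and $|f|\leq M^{p-1}N$, then $\|f\|_{\D^{-1}}\lesssim\Phi(q)$.
\end{lemma}

\begin{proof}
Let $\phi\in\D^1$. Since $MN=\max_{i\ne j}U_iU_j$, the Cauchy--Schwarz inequality and Lemma \ref{geom} give
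\[
\Bigl(\int M^{2/n}N|\phi|\Bigr)^2\leq\int(MN)^{1/n}\phi^2\int M^{3/n}N^{2-1/n}
\lesssim q^{1/n}\|\phi\|^2\int M^{3/n}N^{2-1/n}.
\]
Apply Lemma \ref{trunc} with $\beta=2-\frac1n$. This exponent is less than, equal to, or greater than $\kappa$ according as $n=1$, $n=2$ or $n\geq3$. The last integral is then $O(q)$, $O(q^{3/2}|\log q|)$ or $O(q^{1+1/n})$, respectively. In each case the right side is $O(\Phi(q)^2\|\phi\|^2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to two estimates}
Assume the hypotheses of Theorem \ref{main} with $\delta$ small. Write $\widetilde U_i=\widetilde\g_iU$ and $\Gamma=\Gamma(u)$.

We first choose the bubbles. Let $\Omega=\{(\lambda,\xi):\frac12\leq\lambda\leq2,\ |\xi|\leq1\}$, and let $(\omega_1,\dots,\omega_m)$ minimize $\|u-\sum_i\widetilde\g_i\g_{\omega_i}U\|$ over the compact set $\Omega^m$. Put
\[
\g_i=\widetilde\g_i\g_{\omega_i},\qquad U_i=\g_iU,\qquad \rho=u-\sum_iU_i ,
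\]
and use the notation of Section 2 for this family. By minimality, $\|\rho\|<\delta$.

By \eqref{size}, $\g_\omega U\approx U$ for $\omega\in\Omega$, so $U_i\approx\widetilde U_i$ pointwise. Any two bubbles satisfy $(V,W)=\int V^pW$. Thus Lemma \ref{standard}(iii) gives
\begin{equation}\label{compare}
q_{ij}\approx(U_i,\widetilde U_j)\approx(\widetilde U_i,\widetilde U_j)=o(1)\qquad(i\neq j).
\end{equation}
In particular $q=o(1)$, and $\eps=o(1)$ by Lemma \ref{geom}. It also follows that
\[
\sum_i\|\g_{\omega_i}U-U\|^2=\Bigl\|\sum_i(U_i-\widetilde U_i)\Bigr\|^2+o(1)\leq4\delta^2+o(1).
\]
The continuous function $\omega\mapsto\|\g_\omega U-U\|$ vanishes only at $(1,0)$, so it has a positive minimum on $\partial\Omega$. Hence every $\omega_i$ is interior to $\Omega$. We may therefore replace $\g_i$ by $\g_i\g_\omega$ in the minimization and differentiate at $\omega=(1,0)$. This gives
\begin{equation}\label{orth}
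\rho\perp\g_i\mathscr T\qquad(1\leq i\leq m).
\end{equation}

The remainder solves
\begin{equation}\label{eq}
-\Delta_{\Hn}\rho=F+h,\qquad F=|u|^{p-1}u-\sum_iU_i^p,\qquad \|h\|_{\D^{-1}}=\Gamma,
\end{equation}
where $h=-\Delta_{\Hn}u-|u|^{p-1}u$. We expand $F$ at each point around the largest bubble. Put $R=M+|\rho|$, and note that $\|R\|_{L^{p+1}}\lesssim1$ and $u-M=\rho+O(N)$.

\begin{lemma}\label{taylor}
Pointwise on $\Hn$,
\[
F=pM^{p-1}(u-M)+O\bigl(M^{p-\kappa}N^\kappa+R^{p-2}\rho^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta(s)=(M+s)^{p-2}s^2$ for $s\geq0$. For every real $b$,
\[
\bigl||M+b|^{p-1}(M+b)-M^p-pM^{p-1}b\bigr|\lesssim\theta(|b|).
\]
For $|b|\leq M/2$ this is Taylor's formula. Otherwise each term on the left is $O(|b|^p)$, while $\theta(|b|)\approx|b|^p$.

Take $b=u-M$, so that $|b|\leq m\max\{N,|\rho|\}$. Since $\theta$ is increasing and $\theta(ms)\lesssim\theta(s)$, we get $\theta(|b|)\lesssim M^{p-2}N^2+R^{p-2}\rho^2$. Finally, $\sum_iU_i^p=M^p+O(N^p)$, and
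\begin{equation}\label{powers}
M^{p-2}N^2+N^p\leq2M^{p-\kappa}N^\kappa\leq2M^{p-1}N,
\end{equation}
because $N\leq M$ and $1<\kappa\leq\min\{2,p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{taylor} and \eqref{powers} give $|F|\lesssim M^{p-1}N+R^{p-1}|\rho|$. So \eqref{eq}, Lemma \ref{dual} and \eqref{sob} show that $\Gamma\lesssim\|\rho\|+\Phi(q)=o(1)$. Propositions \ref{first} and \ref{second} below state that
\begin{equation}\label{two}
q\lesssim\Gamma+\|\rho\|^2,\qquad \|\rho\|\lesssim\Gamma+\Phi(q).
\end{equation}
Hence $q\lesssim\Gamma+\Phi(q)^2$. For every $n$ we have $\Phi(q)^2=o(1)q$, so $q\lesssim\Gamma$. Near $0$ the function $\Phi$ is increasing and satisfies $s\leq\Phi(s)$ and $\Phi(Cs)\lesssim\Phi(s)$. Therefore $\|\rho\|\lesssim\Phi(\Gamma)$. By Lemma \ref{geom} and \eqref{compare}, both families satisfy $\eps^n\lesssim q\lesssim\Gamma$.
\end{proof}

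\subsection{The first remaining estimate}

\begin{proposition}\label{first}
In the setting of Section 3.1, $q\lesssim\Gamma+\|\rho\|^2$.
\end{proposition}

\begin{proof}
Lemma \ref{trunc} with $\beta=\kappa$ gives
\begin{equation}\label{small}
\int(MN)^\kappa=o(1)q .
\end{equation}
We claim that, for each $k$,
\begin{equation}\label{pointwise}
U_k\bigl|F-pU_k^{p-1}(u-U_k)\bigr|\lesssim(MN)^\kappa+R^{p-1}\rho^2 .
\end{equation}
The error term of Lemma \ref{taylor}, multiplied by $U_k\leq M$, obeys this bound. This settles the points where $U_k=M$. At the other points $U_k\leq N$, and the two linear terms are bounded separately:
\begin{align*}
U_kM^{p-1}|u-M|+U_k^p|u-U_k|&\lesssim M^{p-1}N(N+|\rho|)+N^p(M+|\rho|)\\
&\lesssim M(M^{p-2}N^2+N^p)+M^{p-1}\rho^2 .
\end{align*}
Together with \eqref{powers}, this proves \eqref{pointwise}.

Now test \eqref{eq} with $Z_k$. We have $(\rho,Z_k)=0$ by \eqref{orth}, so $|\int FZ_k|\lesssim\Gamma$. Also $-\Delta_{\Hn}Z_k=pU_k^{p-1}Z_k$, so
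\[
p\int U_k^{p-1}(u-U_k)Z_k=(u-U_k,Z_k)=\sum_{j\neq k}(U_j,Z_k).
\]
Using $|Z_k|\leq nU_k$, \eqref{pointwise}, \eqref{small} and $\int R^{p-1}\rho^2\lesssim\|\rho\|^2$, we obtain
\begin{equation}\label{force}
\Bigl|\sum_{j\neq k}(U_j,Z_k)\Bigr|\lesssim\Gamma+\|\rho\|^2+o(1)q\qquad(1\leq k\leq m).
\end{equation}

Label the bubbles so that $\lambda_1\leq\dots\leq\lambda_m$, and let $j<k$. Then $U_j^{1/n}\lesssim\lambda_j\leq\lambda_k$, which means that $\lambda_k^{-1}U_j^p\lesssim U_j^\kappa$. The two inequalities in \eqref{Z} therefore give
\[
(U_j,Z_k)=\int U_j^pZ_k\leq-nq_{jk}+C\int(U_jU_k)^\kappa,\qquad
(U_k,Z_j)=\int U_k^pZ_j\leq nq_{jk}.
\]
Since $U_jU_k\leq MN$, it follows from \eqref{small} that
\begin{align*}
\sum_{k=1}^mk\sum_{j\neq k}(U_j,Z_k)&=\sum_{j<k}\bigl[k(U_j,Z_k)+j(U_k,Z_j)\bigr]\\
&\leq-n\sum_{j<k}(k-j)q_{jk}+o(1)q\leq-nq+o(1)q .
\end{align*}
Comparing with \eqref{force} gives $q\lesssim\Gamma+\|\rho\|^2+o(1)q$, and the last term can be absorbed.
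\end{proof}

\subsection{The second remaining estimate}

\begin{proposition}\label{second}
In the setting of Section 3.1, $\|\rho\|\lesssim\Gamma+\Phi(q)$.
\end{proposition}

\begin{proof}
Let $K_i=\g_iK\g_i^{-1}$, so that $(K_iv,\phi)=p\int U_i^{p-1}v\phi$, and let $L=I-\sum_iK_i$. In operator norm,
\[
\|K_iK_j\|=\|K\g_i^{-1}\g_jK\|=o(1)\qquad(i\neq j).
\]
Indeed, Lemma \ref{standard}(iii) gives this when $K$ is replaced by a fixed operator of finite rank, and the compact operator $K$ is a norm limit of such operators.

By Lemma \ref{nondeg} and the Fredholm alternative, $\|v\|\lesssim\|(I-K)v\|$ for $v\perp\mathscr T$. Conjugating by $\g_i$ gives $\|v\|\lesssim\|(I-K_i)v\|$ for $v\perp\g_i\mathscr T$. This applies to $v=K_i\rho$ by \eqref{orth}, because $K_i$ is self-adjoint and is the identity on $\g_i\mathscr T$. The identity
\begin{equation}\label{identity}
(I-K_i)K_i=K_iL+\sum_{j\neq i}K_iK_j
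\end{equation}
then yields $\|K_i\rho\|\lesssim\|L\rho\|+o(1)\|\rho\|$. Since $\rho=L\rho+\sum_iK_i\rho$, we conclude that
\begin{equation}\label{linear}
\|\rho\|\lesssim\|L\rho\| .
\end{equation}

By \eqref{eq}, $-\Delta_{\Hn}L\rho=h+F-p\sum_iU_i^{p-1}\rho$. Lemma \ref{taylor} and \eqref{powers} give
\[
\Bigl|F-p\sum_iU_i^{p-1}\rho\Bigr|\lesssim M^{p-1}N+N^{p-1}|\rho|+R^{p-2}\rho^2\lesssim M^{p-1}N+R^{p-\kappa}|\rho|^\kappa .
\]
The last step uses $N^{p-1}|\rho|\leq N^p+|\rho|^p$, $|\rho|\leq R$ and $\kappa\leq\min\{2,p\}$. Estimate the first term on the right by Lemma \ref{dual}, and the second by H\"older's inequality and \eqref{sob}. With \eqref{linear} this gives
\[
\|\rho\|\lesssim\Gamma+\Phi(q)+\|\rho\|^\kappa .
\]
Since $\kappa>1$ and $\|\rho\|<\delta$, the last term can be absorbed.
\end{proof}

This establishes \eqref{two} and completes the proof of Theorem \ref{main}.

\section{Appendix}

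The facts in Lemma \ref{standard} are all known. For (i), see \cite{CCR}; the weighted version is due to Garofalo and Lanconelli \cite{GL}, and a proof by horizontal vector fields with explicit constants is in \cite{DFFP}. For (iii), see \cite{TF}.

\begin{proof}[Proof of Lemma \ref{standard}]
(i) For $\xi\neq0$ one has $|X\log|\xi||=|z|/|\xi|^2$ and $\Delta_{\Hn}\log|\xi|=2n|z|^2/|\xi|^4$. Since $|z|\leq|\xi|$, the field $B=X\log|\xi|+|\xi|^{-2}(x,y)$ satisfies
\[
|B|\leq\frac2{|\xi|},\qquad
\sum_{j=1}^{2n}X_jB_j=\frac{2n|z|^2}{|\xi|^4}+\frac{2n}{|\xi|^2}-\frac{2|z|^4}{|\xi|^6}\geq\frac{2n}{|\xi|^2}.
\]
Let $\phi\in C_c^\infty$. Multiply by $\phi^2$ and integrate by parts; a cutoff at distance $r$ from the origin costs only $O(r^{2n})$. We get
\[
2n\int\frac{\phi^2}{|\xi|^2}\leq-2\int\phi\,B\cdot X\phi\leq4\Bigl(\int\frac{\phi^2}{|\xi|^2}\Bigr)^{1/2}\|\phi\|,
\]
and (i) follows by density.

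(ii) By the H\"older and Sobolev inequalities, for every $r>0$,
\[
\|Kv\|^2\lesssim\int U^{p-1}v^2\lesssim\int_{\{|\xi|\leq r\}}v^2+\|U\|_{L^{p+1}(\{|\xi|>r\})}^{p-1}\|v\|^2 .
\]
The embedding $\D^1\subset L^2_{\rm loc}$ is compact, and the last coefficient tends to $0$ as $r\to\infty$. So $K$ maps weakly null sequences to norm null sequences.

(iii) We have $\g_i^{-1}\g_j=\g_{\lambda,\xi}$ with $\lambda=\lambda_j/\lambda_i$ and $\xi=\delta_{\lambda_i}(\xi_i^{-1}\circ\xi_j)$. In these terms $\eps_{ij}=\min\{\lambda,\lambda^{-1},\lambda^{-1}|\xi|^{-2}\}$. By density we may assume $v,w\in C_c^\infty$. Then
\[
|(\g_iv,\g_jw)|=\Bigl|\int(\Delta_{\Hn}v)\,\g_{\lambda,\xi}w\Bigr|\leq C_{v,w}\min\{\lambda^n,\lambda^{-n-2}\}.
\]
This is small unless $\lambda$ stays in a compact subset of $(0,\infty)$. In that case $\eps_{ij}\to0$ forces $|\xi|\to\infty$, and the supports of $v$ and $\g_{\lambda,\xi}w$ are eventually disjoint.
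\end{proof}

\end{document}
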